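\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{thm:upper}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\ol[1]{\overline{#1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{The Ramsey Goodness Threshold of Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book $B_{k,n}$ is obtained by joining a clique on $k$ vertices to an independent set on $n-k$ vertices. It is \emph{$p$-good} if its Ramsey number against $K_p$ is $(p-1)(n-1)+1$. Fox, He, and Wigderson proved that this holds for $n\ge 2^{k^{10p}}$, and asked whether the true threshold is polynomial or exponential in $k$. We show that for fixed $p\ge5$ it is neither: the threshold is $k^{\Theta(k)}$. More precisely, $B_{k,n}$ is $p$-good whenever $n\ge k^{p^{O(1)}k}$, while goodness can fail for $n=2^{\Omega(k)}$ if $p\ge 3$, and for $n=k^{\Omega(k)}$ if $p\ge5$.

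For the upper bound, we determine the optimal dependence on the density in Nikiforov's blowup theorem. For every $h$-vertex graph $H$, a large $N$-vertex graph with $\gamma N^h$ copies of $H$ contains a blowup of $H$ with parts of size $\Omega_h(\log N/\log(1/\gamma))$. This was previously known for triangle-free $H$.
\end{abstract}

\section{Introduction}
Given graphs $G$ and $H$, the \emph{Ramsey number} $r(G,H)$ is the least $N$ for which no $N$-vertex graph is $G$-free and has an $H$-free complement. If $H$ is connected and has $n$ vertices, then the complete $(p-1)$-partite graph with parts of size $n-1$ shows that
\begin{equation}\label{eq:good}
r(K_p,H)\ge (p-1)(n-1)+1 .
\end{equation}
Chv\'atal \cite{Chvatal} showed that trees attain this bound. Burr and Erd\H os \cite{BuEr} called the graphs attaining it \emph{$p$-good} and began their systematic study; see \cite[Section 2.5]{CFS} for a survey.

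For $n\ge k$, the \emph{book} $B_{k,n}$ is the join of $K_k$ with an independent set of size $n-k$. Using the regularity lemma, Nikiforov and Rousseau \cite{NR04} proved that $B_{k,n}$ is $p$-good once $n$ is large in terms of $k$ and $p$. One can therefore define the \emph{goodness threshold} $n_0(k,p)$ as the least integer such that $B_{k,n}$ is $p$-good for all $n\ge n_0(k,p)$. The bound on $n_0(k,p)$ from \cite{NR04} is of tower type. Fox, He, and Wigderson \cite{FHW} improved it greatly, proving that
\[
(k/\log p)^{cp}\le n_0(k,p)\le 2^{k^{10p}}
\]
for an absolute constant $c>0$. They asked whether $n_0(k,p)$ grows polynomially or exponentially in $k$ when $p$ is fixed. Their methods have since been extended to other pairs of graphs (see e.g.\ \cite{FL,HLN,LL}), but to our knowledge these have remained the best bounds on $n_0(k,p)$. Our first result lowers the exponent in the upper bound from $k^{10p}$ to $p^{O(1)}k\log k$.

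\begin{theorem}\label{thm:upper}
Let $k\ge2$ and $p\ge3$. If $n\ge k^{10^7p^{17}k}$, then
\[
r(K_p,B_{k,n})=(p-1)(n-1)+1 .
\]
\end{theorem}

We have not optimized the polynomial in $p$. The dependence on $k$, however, is best possible for every $p\ge5$, as our second result shows.

\begin{theorem}\label{thm:lower}
The following hold for all sufficiently large $k$.
\begin{enumerate}[label=(\roman*)]
\item If $p\ge3$ and $k\le n\le 2^{k/2}$, then $B_{k,n}$ is not $p$-good.
\item If $p\ge5$ and $k^2\le n\le k^{k/10^7}$, then $r(K_p,B_{k,n})>p(n-1)$. In particular, $B_{k,n}$ is not $p$-good.
\end{enumerate}
\end{theorem}

Thus the threshold is at least exponential for every $p\ge3$, and
\[
n_0(k,p)=2^{\Theta_p(k\log k)}\qquad\text{for every }p\ge5 .
\]
For $p=3$ and $p=4$, a factor of order $\log k$ in the exponent remains undetermined.

As in \cite{FHW}, we prove goodness by finding a complete $(p-1)$-partite subgraph with parts of size $k$ in a putative counterexample. This leads to a well-studied problem. Let $H[k]$ be the \emph{blowup} of $H$, in which vertices become sets of size $k$ and edges become complete bipartite graphs. Nikiforov \cite{Nik1,Nik2} proved that if $H$ has $h$ vertices and $N$ is large, then an $N$-vertex graph with $\gamma N^h$ copies of $H$ contains $H[k]$ for some $k\ge c_H(\gamma)\log N$. If $H$ has an edge, random graphs show that $c_H(\gamma)=O_H(1/\log(1/\gamma))$. Nikiforov's lower bound is a power of $\gamma$. It was improved by R\"odl and Schacht \cite{RS}, by Fox, Luo, and Wigderson \cite{FLW}, and most recently to $\gamma^{1/2+o(1)}$ by Fox, Wigderson, and Zhou \cite{FWZ}. Gir\~ao, Hunter, and Wigderson \cite{GHW} matched the random bound when $H$ is triangle-free. We need to match it for cliques, and we do so for all graphs.

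\begin{theorem}\label{thm:nikiforov}
Let $H$ be a graph on $h\ge2$ vertices, let $k\ge1$, and let $0<\gamma\le1/e$. If
\[
\log N\ge 3000h^6\left(k+\log\frac1\gamma\right)\log\frac1\gamma,
\]
then every $N$-vertex graph with at least $\gamma N^h$ labeled copies of $H$ contains $H[k]$. In particular, one may take $c_H(\gamma)=\Omega(h^{-6}/\log(1/\gamma))$.
\end{theorem}

The proof draws on two earlier ideas. From \cite{FWZ} we take the plan of building a blowup one vertex at a time, maximizing an energy after each step. From the work of Kelley and Meka \cite{KM} and its graph-theoretic developments \cite{FHHK,KLM}, we take a positivity argument that turns upper bounds on subgraph counts into lower bounds. The new point is that, at a maximizer of a suitable $L^q$ energy, this argument gives a counting lemma whose error is small enough to be paid at every step.

\paragraph{Organization.} The two constructions behind Theorem \ref{thm:lower} are short, and we give them first, in Section \ref{sec:lower}. Section \ref{sec:upper} is devoted to Theorem \ref{thm:upper}. The counting lemma appears in Section \ref{sec:counting} and yields Theorem \ref{thm:nikiforov} in Section \ref{sec:blowup}. Sections \ref{sec:robust} and \ref{sec:finish} find the cliques to which the blowup theorem is applied. Section \ref{sec:conclusion} contains open problems and one further consequence of our constructions.

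\paragraph{Notation and terminology.} Subgraphs need not be induced. We write $K_r(k)$ for $K_r[k]$, and $N(v)$ for the neighborhood of $v$. A vertex \emph{misses} a set $Q$ if it has no neighbor in $Q$. An independent set is missed by its own vertices, so the complement $\ol\Gamma$ contains $B_{k,n}$ exactly when some independent $k$-set of $\Gamma$ is missed by at least $n$ vertices. Probability spaces are finite, their products carry the product measure, and $\|f\|_t=(\E|f|^t)^{1/t}$. We put $x_+=\max\{x,0\}$. Logarithms are natural unless a base is shown.

\section{Non-goodness of books}\label{sec:lower}
It suffices to prove Theorem \ref{thm:lower}(i) for $p=3$ and Theorem \ref{thm:lower}(ii) for $p=5$. Indeed, joining a graph to a new independent set of size $n-1$ raises its clique number by one and creates no $B_{k,n}$ in the complement. In this section, asymptotic notation refers to $k\to\infty$ and is uniform in $n$.

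The first construction is a random bipartite graph with a perfect matching added inside each side.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $m=\lceil n/2\rceil$. Take disjoint sets $V_1,V_2$ of size $2m$, each inducing a perfect matching. Between each matched pair in $V_1$ and each matched pair in $V_2$, place one of the two possible perfect matchings, uniformly and independently. Every vertex has exactly one neighbor in each matched pair on the other side, so the resulting graph $\Gamma$ is triangle-free. With high probability, it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Any $k$ vertices on one side are missed by at most $k-2$ vertices on the other.
\item Any two non-adjacent vertices on one side are missed by at most $m-2$ vertices on the other.
\end{enumerate}
For (a), the probability that there is no edge between a given $k$-set on one side and a given $(k-1)$-set on the other is $0$ or $2^{-k(k-1)}$. As $2m\le2^{k/2+1}$, property (a) fails with probability at most $2(2m)^{2k}2^{-k(k-1)}/k!\le 2^{3k+1}/k!=o(1)$. The number of vertices counted in (b) is distributed as $\mathrm{Bin}(m,1/2)$, so (b) fails with probability at most $4m^2(m+1)2^{-m}=o(1)$.

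Let $Q$ be an independent $k$-set. If $Q$ lies in one side, then by (a) it is missed by at most $(2m-k)+(k-2)$ vertices. Otherwise, it has two vertices on one side and one on the other, and by (b) it is missed by at most $(m-2)+m$ vertices. Both bounds equal $2m-2\le n-1$. Hence $r(K_3,B_{k,n})>4m\ge2n$.
\end{proof}

The second construction is sparse. Let $\Omega=[m]\times[d]$. A \emph{random transversal} is a set $\{(i,w_i):i\in[m]\}\subseteq\Omega$, where $w\in[d]^m$ is uniformly random. We need the following covering property.

\begin{lemma}\label{lem:cover}
Let $0<\eps<1$, $d\le\eps t/2$, and $N\le e^{\eps m/4}$. Choose $N$ independent random transversals. With probability at least $1-e^{-\eps mt/4}$, every $t$ of them cover at least $(1-\eps)|\Omega|$ points.
\end{lemma}
\begin{proof}
A random transversal avoids a fixed set of at least $\eps md$ points with probability at most $e^{-\eps m}$. So the failure probability is at most $2^{md}N^te^{-\eps mt}\le e^{-\eps mt/4}$.
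\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Set
\[
\eps=\tfrac1{100},\qquad t=\lceil k/6\rceil,\qquad d=\lfloor\eps t/2\rfloor,\qquad m=\lfloor\tfrac12d\log d\rfloor,\qquad M=\lceil5n/6\rceil .
\]
For large $k$, the upper bound on $n$ gives $M\le d^{\eps d/10}$, and hence $6M\le e^{\eps m/4}$.

Take disjoint sets $V_1,\dots,V_6$ of size $M$, and call $V_1\cup V_2\cup V_3$ and $V_4\cup V_5\cup V_6$ the two \emph{sides}. Give each vertex $v$ a random transversal $S_v$ and a uniformly random label $\ell_v\in\Omega$, all independently. Define $\Gamma$ by making each $V_i$ independent and joining vertices $u,v$ in different parts as follows.
\begin{itemize}
\item On the same side, $u$ and $v$ are adjacent if $S_u\cap S_v=\emptyset$.
\item On opposite sides, $u$ and $v$ are adjacent if $\ell_u\in S_v$ or $\ell_v\in S_u$.
\end{itemize}

A copy of $K_5$ would have two vertices on one side and three on the other. Assign each of its six crossing edges to an endpoint whose label lies in the transversal of the other endpoint. Some vertex $z$ receives two edges $xz$ and $yz$. Then $\ell_z\in S_x\cap S_y$, although $x$ and $y$ are adjacent and on the same side. So $\Gamma$ is $K_5$-free.

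Two random transversals share at least $a=\lceil\eps d\rceil$ points with probability at most $\binom mad^{-a}\le(em/(ad))^a\le d^{-\eps d/2}$. Call a set of $t$ vertices \emph{typical} if their transversals pairwise share at most $\eps d$ points and together cover at least $(1-\eps)|\Omega|$ points. By Lemma \ref{lem:cover} and a union bound over pairs, with high probability every $t$-set is typical.

Fix $i\ne j$ and a $t$-set $B\subseteq V_i$, and condition on an outcome for the vertices of $B$ which makes it typical. We claim that each $y\in V_j$ misses $B$ with probability at most $2\eps$. If $V_j$ is on the opposite side, this follows from the covering property. If it is on the same side, let $Z$ count the neighbors of $y$ in $B$, and let $\rho=(1-1/d)^m=d^{-1/2+o(1)}$. Then $\E Z=t\rho\to\infty$. If $x,x'\in B$ are distinct and $|S_x\cap S_{x'}|=s$, then $y$ is adjacent to both with probability
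\[
(1-1/d)^s(1-2/d)^{m-s}\le\rho^2(1-1/d)^{-s}\le e^{\eps+o(1)}\rho^2 .
\]
Therefore $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge e^{-\eps}-o(1)\ge1-2\eps$, as claimed.

These events are conditionally independent for different $y$. By Hoeffding's inequality, more than $3\eps M$ vertices of $V_j$ miss $B$ with probability at most $e^{-2\eps^2M}$. Since $M\ge5k^2/6$, we have $30M^te^{-2\eps^2M}=o(1)$, so with high probability this happens for no $i,j,B$. Every $k$-set has $t$ vertices in one part, and is thus missed by at most $M+15\eps M<n$ vertices. Hence $r(K_5,B_{k,n})>6M\ge5n$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
We begin with an outline. Let $\Gamma$ be a $K_p$-free graph on $(p-1)(n-1)+1$ vertices with no $B_{k,n}$ in its complement. As observed in \cite[Lemma 2.2]{FHW}, a copy of $K_{p-1}(k)$ in $\Gamma$ gives a contradiction. The argument of \cite{FHW} builds complete multipartite subgraphs one part at a time, and each new part shrinks the old ones by a factor of order $k$.

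We also add parts one at a time, but we only maintain $r$ probability distributions on $V(\Gamma)$ under which a random $r$-tuple is a clique with probability $k^{-p^{O(1)}}$. To add a part, we modify the distributions so that all sets of measure at least $1/(4pk)$ still span many cliques. Since $\ol\Gamma$ has no large book, many vertices have neighborhoods of this measure under all $r$ distributions, and so there are many copies of $K_{r+1}$. We extract a complete multipartite graph just once, when $r=p-1$. Both the modification and the extraction rest on the counting lemma that we prove next.

\subsection{A counting lemma for spread kernels}\label{sec:counting}
From now on, $\kappa\ge2$ is a large parameter and $q=\kappa/(\kappa-1)$ is its conjugate exponent, so that $(q-1)\kappa=q$. We will use the following case of H\"older's inequality:
\begin{equation}\label{eq:interp}
\|f\|_{t/(t-1)}\le\|f\|_1^{1-2/t}\|f\|_2^{2/t}\qquad(t\ge2).
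\end{equation}

\begin{definition}
Let $X,Y$ be probability spaces. A function $W\colon X\times Y\to[0,\infty)$ is a \emph{$(\kappa,L)$-spread kernel} if $\|W\|_\kappa\le e^L$ and
\[
\E[a(x)W(x,y)b(y)]\le e^{L/\kappa}\|a\|_q\|b\|_q
\]
for all non-negative functions $a$ on $X$ and $b$ on $Y$.
\end{definition}

One may think of $W$ as the normalized adjacency matrix of a bipartite graph of density $e^{-L}$ in which no large pair of sets is noticeably denser. Spreadness only supplies upper bounds. Lower bounds come from the next lemma, which is the positivity argument of \cite{KM,KLM}; a related argument appears in \cite{Multi}.

\begin{lemma}\label{lem:positive}
Let $A,A',B,B'$ be independent random vectors in a Euclidean space, where $A'$ is distributed as $A$ and $B'$ as $B$. For every even $t\ge2$,
\[
\|\ip AB\|_t\le\tfrac32\max\left\{\|\ip A{A'}_+\|_{t+1},\ \|\ip B{B'}_+\|_{t+1}\right\}.
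\]
\end{lemma}
\begin{proof}
Since $\E\ip AB^t=\ip{\E A^{\otimes t}}{\E B^{\otimes t}}$, the Cauchy--Schwarz inequality gives $\|\ip AB\|_t^2\le\|\ip A{A'}\|_t\|\ip B{B'}\|_t$. Also, $\E\ip A{A'}^{t+1}$ is the squared length of $\E A^{\otimes(t+1)}$, so it is non-negative. As $t+1$ is odd, it follows that
\[
\|\ip A{A'}\|_t\le\|\ip A{A'}\|_{t+1}\le2^{1/(t+1)}\|\ip A{A'}_+\|_{t+1}.
\]
The same holds for $B$, and $2^{1/3}<3/2$.
\end{proof}

We first count stars. It will be essential that the error is linear in $L/\kappa$.

\begin{lemma}\label{lem:star}
Let $m\ge1$ be an integer, let $L\ge1$ and $\delta\ge0$, and suppose that $u=40m^2L/\kappa\le1$. For $i\in[m]$, let $W_i$ be a $(\kappa,L)$-spread kernel on $X_i\times Y$, and put
\[
D(x_1,\dots,x_m)=\E_y\prod_{i=1}^mW_i(x_i,y).
\]
Let $\Psi\colon X_1\times\dots\times X_m\to[0,\infty)$ satisfy $\E\Psi\le2$ and $\|\Psi\|_2\le e^L$.
\begin{enumerate}[label=(\roman*)]
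\item We have $\E[\Psi D]\le\E\Psi+6u$.
\item If $\E_yW_i(x,y)\ge1-\delta$ for all $i$ and all $x\in X_i$, then $\E[\Psi D]\ge\E\Psi-6m^3(\delta+u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a list $I=(i_1,\dots,i_j)$ of elements of $[m]$, possibly with repetitions, choose $x_a\in X_{i_a}$ independently for $a\in[j]$. Let $A_I$ be the random function $y\mapsto\prod_{a=1}^jW_{i_a}(x_a,y)$, and let $D_I=\E_yA_I(y)$. For the empty list, both equal $1$.

Put $R=\kappa/(2m)\ge20mL$. We show by induction on $j\le2m$ that
\begin{equation}\label{eq:moment}
\|D_I\|_R\le e^{j^2L/\kappa}.
\end{equation}
This is trivial for $j=0$. For $j\ge1$, let $J=(i_1,\dots,i_{j-1})$ and fix $x_1,\dots,x_{j-1}$. Since $2\le R\le\kappa$, spreadness, duality, and \eqref{eq:interp} give
\[
\left(\E_{x_j}D_I^R\right)^{1/R}\le e^{L/\kappa}\|A_J\|_{L^q(Y)}\le e^{L/\kappa}D_J^{1-2/\kappa}\|A_J\|_{L^R(Y)}^{2/\kappa}.
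\]
As $R(j-1)\le\kappa$, H\"older's inequality shows that the $L^R$ norm of $A_J$ in all the variables $x_1,\dots,x_{j-1},y$ is at most $e^{(j-1)L}$. Taking $L^R$ norms in $x_1,\dots,x_{j-1}$ and using H\"older's inequality again, we get
\[
\|D_I\|_R\le e^{L/\kappa}\|D_J\|_R^{1-2/\kappa}e^{2(j-1)L/\kappa}\le e^{j^2L/\kappa},
\]
which proves \eqref{eq:moment}.

Let $\beta=4m^2L/\kappa\le1/10$ and $Z=e^{-\beta}D_I$, so that $\E Z^R\le1$. For $1\le t\le R$ and $v\ge0$, we have $(1+v)^{R/t}\ge Rv/t$. Hence $\|(Z-1)_+\|_t\le t/R$. Since $(D_I-1)_+\le e^\beta-1+e^\beta(Z-1)_+$, we conclude that
\begin{equation}\label{eq:uppertail}
\|(D_I-1)_+\|_t\le2\beta+\frac{2t}R\le u\qquad\text{whenever }|I|\le2m\text{ and }1\le t\le6mL .
\end{equation}
Fix an even integer $s\in[2L,4L]$. By \eqref{eq:interp}, $\|\Psi\|_{s/(s-1)}\le2e<6$. Part (i) now follows from \eqref{eq:uppertail} and H\"older's inequality.

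For (ii), let $h_0=\lceil\log_2m\rceil$ and $t_h=s+2(h_0-h)\le6mL$ for $0\le h\le h_0$. Define $\eps_0=\delta$ and $\eps_h=5\eps_{h-1}+3u/2$. We claim that
\[
\|(1-D_I)_+\|_{t_h}\le\eps_h\qquad\text{whenever }|I|\le2^h.
\]
For $h=0$, this is the hypothesis. For $h\ge1$, split $I$ into lists $J_1,J_2$ of length at most $2^{h-1}$. With the inner product of $L^2(Y)$,
\begin{equation}\label{eq:split}
1-D_I=(1-D_{J_1})+(1-D_{J_2})-\ip{A_{J_1}-1}{A_{J_2}-1}.
\end{equation}
For $J\in\{J_1,J_2\}$, let primes denote an independent copy. Then
\[
\ip{A_J-1}{A'_J-1}=\left(\ip{A_J}{A'_J}-1\right)+(1-D_J)+(1-D'_J).
\]
Here $\ip{A_J}{A_J'}$ is distributed as $D_{JJ}$, where the doubled list $JJ$ has length at most $2^h\le2m$. By \eqref{eq:uppertail} and induction, the positive part of the right-hand side has $L^{t_h+1}$ norm at most $u+2\eps_{h-1}$. Lemma \ref{lem:positive} and \eqref{eq:split} now give
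\[
\|(1-D_I)_+\|_{t_h}\le2\eps_{h-1}+\tfrac32(u+2\eps_{h-1})=\eps_h,
\]
proving the claim.

Finally, $5^{h_0}\le m^3$: this is checked directly for $h_0\le4$, and follows from $5^{h_0}\le8^{h_0-1}$ otherwise. Thus $\|(1-D)_+\|_s\le5^{h_0}(\delta+u)\le m^3(\delta+u)$, and H\"older's inequality gives (ii).
\end{proof}

Iterating Lemma \ref{lem:star} lets us count cliques. A counting lemma of this type was proved by Filmus, Hatami, Hosseini, and Kelman \cite{FHHK}; we need the following weighted form with explicit errors.

\begin{lemma}\label{lem:count}
Let $r\ge2$, $L\ge1$, $\delta\ge0$, and $\kappa\ge500r^5L$. For $1\le i<j\le r$, let $W_{ij}$ be a $(\kappa,L)$-spread kernel on $X_i\times X_j$, and let $P=\prod_{i<j}W_{ij}(x_i,x_j)$.
\begin{enumerate}[label=(\roman*)]
\item For all $a<b$ and $\phi\colon X_a\times X_b\to[0,1]$, we have $\E[\phi P]\le\E[\phi W_{ab}]+240r^5L/\kappa\le2$.
\item If $\E_{y\in X_j}W_{ij}(x,y)\ge1-\delta$ for all $i<j$ and $x\in X_i$, then $\E P\ge1-6r^4\delta-240r^8L/\kappa$.
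\end{enumerate}
\end{lemma}
\begin{proof}
Spreadness is symmetric in the two variables, so in (i) we may assume that $(a,b)=(1,2)$. For $m\ge2$, let $\Psi_m=\phi\prod_{i<j\le m}W_{ij}$. H\"older's inequality gives $\|\Psi_m\|_2\le e^{r^2L}$. As long as $\E\Psi_m\le2$, Lemma \ref{lem:star}(i), with $r^2L$ in place of $L$, gives $\E\Psi_{m+1}\le\E\Psi_m+240r^4L/\kappa$. Since $\E\Psi_2\le e^{L/\kappa}\le3/2$, the bound $\E\Psi_m\le2$ persists, and (i) follows. For (ii), take $\phi=1$ and $\Psi_1=1$. Lemma \ref{lem:star}(ii) gives $\E\Psi_{m+1}\ge\E\Psi_m-6r^3\delta-240r^7L/\kappa$ for each $m<r$, and we sum these inequalities.
\end{proof}

\subsection{A blowup theorem with optimal dependence on the density}\label{sec:blowup}
We now show how to find spread kernels in any graph with many cliques. Fix a graph $\Gamma$ and probability distributions $\lambda_1,\dots,\lambda_r$ on $V(\Gamma)$. Let $C(x_1,\dots,x_r)$ be $1$ if $x_1,\dots,x_r$ are pairwise adjacent, and $0$ otherwise. We write $\E_\lambda$ for expectation over independent $x_i\sim\lambda_i$, and call $\E_\lambda C$ the \emph{clique density} of $\lambda_1,\dots,\lambda_r$.

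For a tuple $U=(U_1,\dots,U_r)$ with $U_i\subseteq\supp\lambda_i$, define the \emph{energy}
\[
\Lambda(U)=\max\ \E_\lambda\left[C\prod_{i=1}^rf_i(x_i)\right],
\]
where the maximum is over non-negative functions $f_i$ which vanish outside $U_i$ and satisfy $\|f_i\|_{L^q(\lambda_i)}\le1$. This is a functional counterpart of the energy in \cite{FWZ}. When $U_i=\supp\lambda_i$ for all $i$, the energy is at least the clique density.

Suppose that $\Lambda(U)>0$, and fix a maximizer $f_1,\dots,f_r$. Each $f_i$ has norm exactly $1$, so $\mu_i=f_i^q\lambda_i$ is a probability distribution. Let $X_i$ be its support, with the measure $\mu_i$. On $X_1\times\dots\times X_r$, define
\[
F=\Lambda(U)^{-1}\,C\prod_{i=1}^rf_i(x_i)^{1-q}.
\]
For $i\ne j$, let $W_{ij}(x_i,x_j)$ be the average of $F$ over the other variables. For any functions $a_i$ on $X_i$, we have
\begin{equation}\label{eq:change}
\Lambda(U)\,\E_\mu\left[F\prod_ia_i\right]=\E_\lambda\left[C\prod_if_ia_i\right]\qquad\text{and}\qquad\|f_ia_i\|_{L^q(\lambda_i)}=\|a_i\|_{L^q(\mu_i)}.
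\end{equation}

\begin{lemma}\label{lem:max}
If $\Lambda(U)\ge e^{-L}$, then the following hold with respect to $\mu_1,\dots,\mu_r$.
\begin{enumerate}[label=(\alph*)]
\item $\|F\|_\kappa\le e^L$, and the average of $F$ over all variables but one is identically $1$.
\item $W_{ij}$ is $(\kappa,L)$-spread, and in fact $\E[aW_{ij}b]\le\|a\|_q\|b\|_q$ for all $a,b\ge0$.
\item $W_{ij}(x,y)\le e^L(f_i(x)f_j(y))^{1-q}$, and $W_{ij}(x,y)=0$ unless $xy$ is an edge.
\item $\mu_i\le e^{\kappa L}\lambda_i$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $(q-1)\kappa=q$, we have $\E_{\mu_i}f_i^{(1-q)\kappa}=\lambda_i(X_i)\le1$. Hence $\|W_{ij}\|_\kappa\le\|F\|_\kappa\le e^L$. By \eqref{eq:change} and maximality, $\E[F\prod a_i]\le\prod\|a_i\|_q$ for all $a_i\ge0$, which gives (b). It also shows, by duality, that the average $F_i(x_i)$ of $F$ over the other variables satisfies $\|F_i\|_\kappa\le1$. As $\E F_i=1$, this forces $F_i=1$, proving (a).

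Since $\E_{\mu_l}f_l^{1-q}=\E_{\lambda_l}f_l\le1$ for every $l$, averaging the definition of $F$ gives (c). In the same way, $1=F_i(x)\le e^Lf_i(x)^{1-q}$. Thus $f_i^q\le e^{\kappa L}$, which is (d).
\end{proof}

The next result is the weighted form of Theorem \ref{thm:nikiforov}.

\begin{theorem}\label{thm:blowup}
Let $r\ge2$, $k\ge1$, $L\ge1$, and $\kappa\ge1000r^6(k+L)$. Suppose that $\lambda_1,\dots,\lambda_r$ have clique density at least $e^{-L}$, and that $\lambda_i(v)\le e^{-3\kappa L}$ for all $i$ and $v$. Then $\Gamma$ contains a copy of $K_r(k)$ whose $i$th part lies in $\supp\lambda_i$ for each $i$.
\end{theorem}
\begin{proof}
We maintain disjoint sets $Q_i,U_i\subseteq\supp\lambda_i$ for each $i$, such that $Q_j$ is complete to $Q_i\cup U_i$ whenever $i\ne j$. Initially $Q_i=\emptyset$ and $U_i=\supp\lambda_i$. Put $\theta=r^5L/\kappa\le1/1000$. We show that, in each of the first $rk$ steps, we can add a vertex to any prescribed $Q_j$ while multiplying the energy by at least $1-500\theta\ge e^{-1000\theta}$. Since $1000rk\theta\le L$, the energy then stays at least $e^{-2L}$ throughout, and adding $k$ vertices to each $Q_j$ proves the theorem.

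Fix $j$, and apply Lemma \ref{lem:max} to the current tuple $U$, with $2L$ in place of $L$. For $z\in X_j$, obtain $U^z$ from $U$ by replacing $U_i$ with $U_i\cap N(z)$ for every $i\ne j$. The function $a_i^z=W_{ij}(\cdot,z)$ has mean $1$ and vanishes outside $N(z)$. Let $\Psi$ be the average of $F$ over $x_j$. Testing the definition of $\Lambda(U^z)$ on $f_j$ and the functions $f_ia_i^z$, and using \eqref{eq:change}, we find that
\begin{equation}\label{eq:step}
\Lambda(U)\,\E\left[\Psi\prod_{i\ne j}a_i^z\right]\le\Lambda(U^z)\prod_{i\ne j}\|a_i^z\|_q .
\end{equation}
We average this over $z\sim\mu_j$. Since $\E\Psi=1$ and $\|\Psi\|_2\le e^{2L}$, Lemma \ref{lem:star}(ii), with $m=r-1$, $\delta=0$, and $2L$ in place of $L$, gives
\[
\E_z\E\left[\Psi\prod_{i\ne j}a_i^z\right]\ge1-480\theta .
\]
On the other hand, \eqref{eq:interp} and H\"older's inequality give
\[
\E_z\prod_{i\ne j}\|a_i^z\|_q\le\E_z\prod_{i\ne j}\|a_i^z\|_2^{2/\kappa}\le\prod_{i\ne j}\|W_{ij}\|_2^{2/\kappa}\le e^{4rL/\kappa}.
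\]
So by \eqref{eq:step}, some $z\in X_j$ satisfies $\Lambda(U^z)\ge(1-490\theta)\Lambda(U)\ge e^{-2L}$.

Replace $U$ by $U^z$, and then move $z$ from $U_j$ to $Q_j$. To bound the effect of this move, take a maximizer $f'_1,\dots,f'_r$ for $U^z$, with distributions $\mu'_i$. By Lemma \ref{lem:max}(a), setting $f'_j(z)=0$ multiplies its value by $1-\mu'_j(z)$. By Lemma \ref{lem:max}(d), $\mu'_j(z)\le e^{2\kappa L}e^{-3\kappa L}\le\theta$. The whole step therefore multiplies the energy by at least $1-500\theta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nikiforov}]
We use the standard reduction to cliques. Let $G$ be the given graph and let $V(H)=[h]$. Define $\Gamma$ on $V(G)\times[h]$ by joining $(u,i)$ and $(v,j)$ when $u\ne v$, $i\ne j$, and either $uv\in E(G)$ or $ij\notin E(H)$. The uniform distributions on the sets $V(G)\times\{i\}$ have clique density at least $\gamma$. Apply Theorem \ref{thm:blowup} with $L=\log(1/\gamma)$ and $\kappa=1000h^6(k+L)$. The resulting $K_h(k)$ projects injectively to a copy of $H[k]$ in $G$.
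\end{proof}

\subsection{Cliques in all large subsets}\label{sec:robust}
The next lemma modifies the distributions so that all sets of measure at least $\eta$ span many cliques. Its proof has two maximizations. The first produces spread kernels, as above. The second keeps edges of large weight from concentrating on small sets. As a result, the leading term $L$ grows only by a factor $1+1/r$, which is why the exponent in Theorem \ref{thm:upper} is polynomial in $p$.

\begin{lemma}\label{lem:robust}
Let $r\ge1$, $L\ge1$, $0<\eta\le1$, and $\kappa\ge10^4r^{10}(L+1/\eta)$. Suppose that $\lambda_1,\dots,\lambda_r$ have clique density at least $e^{-L}$. Then there are probability distributions $\nu_i\le e^{2\kappa L}\lambda_i$ such that, whenever $\nu_i(A_i)\ge\eta$ for all $i$,
\[
\E_\nu\left[C\prod_{i=1}^r1_{A_i}(x_i)\right]\ge\eta^r\exp\left(-\left(1+\frac1r\right)L-3r^2\right).
\]
\end{lemma}
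\begin{proof}
For $r=1$, take $\nu_1=\lambda_1$. Now let $r\ge2$, and apply Lemma \ref{lem:max} with $U_i=\supp\lambda_i$. The kernels $(1+W_{ij})/2$ are also $(\kappa,L)$-spread, so their product has mean at most $2$, by Lemma \ref{lem:count}(i). Jensen's inequality for the probability measure with density $F$ gives
\[
\E_\mu\left[F\log\frac{\prod_{i<j}(1+W_{ij})}F\right]\le\left(\binom r2+1\right)\log2
\quad\text{and}\quad
\E_\mu[F\log F]\le\frac{\log\E_\mu F^\kappa}{\kappa-1}\le L+1 .
\]
Adding these, we see that $\sum_{i<j}\E_\mu[W_{ij}\log(1+W_{ij})]\le M$, where $M=L+r^2$. Set
\[
\ell_{ij}=\min\left\{\frac{\log(1+W_{ij})}M,\,2\right\}\qquad\text{and}\qquad\tau=\frac1{240r^5}.
\]
Choose functions $g_i\ge0$ with $\|g_i\|_{L^q(\mu_i)}=1$ which maximize
\[
S=\sum_{i<j}\E_\mu[g_iW_{ij}(1-\tau\ell_{ij})g_j].
\]
Constant functions show that $S\ge\binom r2-\tau$. Each term is at most $1$ by Lemma \ref{lem:max}(b), so each term is at least $1-\tau$.

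Let $\nu_i=g_i^q\mu_i$. On the supports of these distributions, define
\[
W'_{ij}=W_{ij}\cdot(g_ig_j)^{1-q}\qquad\text{and}\qquad w_{ij}=W'_{ij}(1-\tau\ell_{ij}).
\]
Then $\E_\nu(W'_{ij})^\kappa\le\E_\mu W_{ij}^\kappa$ and $\E_\nu[aW'_{ij}b]=\E_\mu[ag_iW_{ij}g_jb]$. So, with respect to the $\nu_i$,
\begin{equation}\label{eq:newspread}
\|W'_{ij}\|_\kappa\le e^L\qquad\text{and}\qquad\E[aW'_{ij}b]\le\|a\|_q\|b\|_q\quad\text{for all }a,b\ge0 .
\end{equation}
Moreover, the constant functions $a_i=1$ maximize $T(a)=\sum_{i<j}\E_\nu[a_iw_{ij}a_j]$ subject to $a_i\ge0$ and $\|a_i\|_{L^q(\nu_i)}=1$. By Lagrange multipliers, $\sum_{j\ne i}\E_{y\sim\nu_j}w_{ij}(x,y)$ takes the same value $c_i$ at every $x\in\supp\nu_i$. Averaging over $x$ shows that $(r-1)/2\le c_i\le r-1$.

We can now bound $\nu_i$. Given $x\in\supp\nu_i$, some $j\ne i$ satisfies $\E_{y\sim\nu_j}W'_{ij}(x,y)\ge1/2$. By Lemma \ref{lem:max}(c),
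\[
\tfrac12\le e^L(f_i(x)g_i(x))^{1-q}\,\E_{\lambda_j}[f_jg_j]\le e^L(f_i(x)g_i(x))^{1-q}.
\]
Hence $\nu_i=(f_ig_i)^q\lambda_i\le(2e^L)^\kappa\lambda_i\le e^{2\kappa L}\lambda_i$.

For a function $\psi$ of $x_i$ and $x_j$, write $\psi(B_i,B_j)$ for its average over $B_i\times B_j$ with respect to $\nu_i\times\nu_j$. Put $\eta_0=\eta/(4r)$.

\begin{claim}\label{cl:sets}
If $B_i\subseteq\supp\nu_i$ and $\nu_i(B_i)\ge\eta_0$ for all $i$, then $W'_{ij}(B_i,B_j)\ge1-2\tau$ for all $i<j$, and
\[
\sum_{i<j}(W'_{ij}\ell_{ij})(B_i,B_j)\le1+\frac1{5r}.
\]
\end{claim}
\begin{proof}
For any functions $a_i$, we have the expansion
\begin{equation}\label{eq:expand}
T(a)=S+\sum_ic_i\,\E[a_i-1]+\sum_{i<j}\E[(a_i-1)w_{ij}(a_j-1)].
\end{equation}
Fix $i<j$, and let $\alpha\in L^2(\nu_i)$ and $\beta\in L^2(\nu_j)$ have mean $0$ and norm $1$. For small $t$, take $a_i=(1+t\alpha)/\|1+t\alpha\|_q$ and $a_j=(1+t\beta)/\|1+t\beta\|_q$, and let the other functions be $1$. Both denominators are $1+(q-1)t^2/2+O(t^3)$. Since $T(a)\le S$, the coefficient of $t^2$ in \eqref{eq:expand} is non-positive. Applying this to $\beta$ and to $-\beta$ gives
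\begin{equation}\label{eq:spectral}
|\E[\alpha w_{ij}\beta]|\le\frac{q-1}2(c_i+c_j)\le\frac r\kappa .
\end{equation}

Now take $a_i=1_{B_i}/\nu_i(B_i)$ for all $i$, so that $\E a_i=1$ and $\|a_i-1\|_2^2\le1/\eta_0$. Let $\xi=\tau/(10r)$. By \eqref{eq:expand}, \eqref{eq:spectral}, and the lower bound on $\kappa$,
\[
\sum_{i<j}w_{ij}(B_i,B_j)\ge\binom r2-\tau-\frac{2r^4}{\kappa\eta}\ge\binom r2-\tau-\xi .
\]
By \eqref{eq:newspread}, each term satisfies
\[
w_{ij}(B_i,B_j)\le W'_{ij}(B_i,B_j)\le\eta_0^{-2/\kappa}\le1+\frac{8r}{\kappa\eta}\le1+\frac\xi{r^2}.
\]
It follows that each term is at least $1-\tau-2\xi\ge1-2\tau$, and that $\sum_{i<j}(W'_{ij}-w_{ij})(B_i,B_j)\le\tau+2\xi$. Dividing the last inequality by $\tau$ completes the proof.
\end{proof}

Let $A_1,\dots,A_r$ satisfy $\nu_i(A_i)\ge\eta$. For $i=r,r-1,\dots,1$ in turn, let $B_i$ be the set of $x\in A_i\cap\supp\nu_i$ such that
\[
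g_i(x)^q\ge\eta/4\qquad\text{and}\qquad W'_{ij}(\{x\},B_j)\ge1-2\tau\quad\text{for all }j>i .
\]
By downward induction, $\nu_i(B_i)\ge\eta/2$. Indeed, the first condition removes measure at most $\eta/4$, and by Claim \ref{cl:sets}, each $j>i$ removes measure less than $\eta_0$.

For the rest of the proof, expectations refer to the distributions $\nu_i$ conditioned on $B_i$. By \eqref{eq:newspread}, the kernels $W'_{ij}$ are $(\kappa,L')$-spread on these spaces, where $L'=L+2\log(2/\eta)$. Note that $L'/\kappa\le2/(10^4r^{10})$. Let $P=\prod_{i<j}W'_{ij}$ and $\ell=\sum_{i<j}\ell_{ij}$. Lemma \ref{lem:count}, applied with $\delta=2\tau$ and with $\phi=\ell_{ij}/2$, together with Claim \ref{cl:sets}, gives
\[
\E P\ge1-12r^4\tau-\frac{240r^8L'}\kappa\ge1-\frac1{10r},\qquad
\E[P\ell]\le1+\frac1{5r}+\frac{240r^7L'}\kappa\le1+\frac1{4r}.
\]
Let $\mathcal E$ be the event that $\ell\le1+1/r$. Then
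\[
\left(1+\frac1r\right)\E[P1_{\mathcal E}]\ge\E\left[P\left(1+\frac1r-\ell\right)\right]\ge\frac3{5r},
\]
so $\E[P1_{\mathcal E}]\ge2/(5r)$. On $\mathcal E$, every $\ell_{ij}$ is less than $2$, and hence $\prod_{i<j}W_{ij}\le e^{(1+1/r)M}$. On $B_i$, we have $g_i^{1-q}\le(4/\eta)^{1/\kappa}$, and $(4/\eta)^{r^2/\kappa}\le2$. Finally, $P$ vanishes unless $x_1,\dots,x_r$ form a clique. Thus $P1_{\mathcal E}\le2e^{(1+1/r)M}C$. Removing the conditioning, we obtain
\[
\E_\nu\left[C\prod_i1_{A_i}\right]\ge\left(\frac\eta2\right)^r\frac{e^{-(1+1/r)(L+r^2)}}{5r}\ge\eta^re^{-(1+1/r)L-3r^2}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}\label{sec:finish}
We restate the theorem for convenience.

\begin{mainagain}
Let $k\ge2$ and $p\ge3$. If $n\ge k^{10^7p^{17}k}$, then $r(K_p,B_{k,n})=(p-1)(n-1)+1$.
\end{mainagain}
\begin{proof}
By \eqref{eq:good}, only the upper bound needs proof. Suppose that $\Gamma$ is a $K_p$-free graph on $N=(p-1)(n-1)+1$ vertices in which every independent $k$-set is missed by at most $n-1$ vertices. Set
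\[
\eta=\frac1{4pk},\qquad b=3p+\log\frac1\eta,\qquad L=p^2b,\qquad\kappa=10^5p^{13}k .
\]
Then $L\le7p^3\log k\le3p^3k$. It follows that $\kappa\ge10^4p^{10}(L+1/\eta)\ge1000p^6(k+L)$ and $N\ge e^{3p\kappa L}$.

We prove by induction on $r\in[p-1]$ that there are distributions $\lambda_1,\dots,\lambda_r$ on $V(\Gamma)$ with clique density at least $e^{-r^2b}$, each giving every vertex mass at most $e^{2(r-1)\kappa L}/N$. For $r=1$, take the uniform distribution.

Suppose that such distributions exist for some $r\le p-2$. Apply Lemma \ref{lem:robust}, with $r^2b$ in place of $L$, to obtain $\nu_1,\dots,\nu_r$. These give every vertex mass at most $e^{2r\kappa L}/N\le e^{-3\kappa L}$.

We next decompose most of each $\nu_i$ into independent sets. While the support of the remaining measure contains an independent $k$-set, subtract the largest multiple of the uniform distribution on that set which leaves a non-negative measure. Each subtraction shrinks the support. When the process stops, the support has fewer than $r(K_p,K_k)\le2^{p+k}$ vertices \cite{ErSz}, so the remaining mass is at most $2^{p+k}e^{-3\kappa L}\le1/2$. Thus there is a random independent $k$-set $Q_i$ such that
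\begin{equation}\label{eq:decomp}
\nu_i(A)\ge\frac{\E|Q_i\cap A|}{2k}\qquad\text{for every }A\subseteq V(\Gamma).
\end{equation}

Let $m_i(z)$ be the probability that the vertex $z$ misses $Q_i$. By our assumption on $\Gamma$, the average of $\sum_im_i(z)$ over $z\in V(\Gamma)$ is at most $r/(p-1)\le1-1/p$. By Markov's inequality, at least $N/(2p)$ vertices $z$ satisfy $\sum_im_i(z)\le1-1/(2p)$. For each such $z$, \eqref{eq:decomp} gives $\nu_i(N(z))\ge\eta$ for all $i$, so Lemma \ref{lem:robust} applies with $A_1=\dots=A_r=N(z)$. Therefore $\nu_1,\dots,\nu_r$, together with the uniform distribution, have clique density at least
\[
\frac{\eta^r}{2p}\,e^{-r(r+1)b-3r^2}\ge\eta^{r+1}e^{-r(r+1)b-3p(r+1)}=e^{-(r+1)^2b}.
\]
This completes the induction.

For $r=p-1$, the clique density is at least $e^{-L}$ and every vertex has mass at most $e^{-3\kappa L}$. By Theorem \ref{thm:blowup}, $\Gamma$ contains $K_{p-1}(k)$. We finish as in \cite[Lemma 2.2]{FHW}. Since $\Gamma$ is $K_p$-free, each of the $p-1$ parts is independent, and every vertex of $\Gamma$ misses at least one part. Hence $N\le(p-1)(n-1)$, a contradiction.
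\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Small cliques.} For $p\in\{3,4\}$ and large $k$, our results give $2^{k/2}\le n_0(k,p)\le k^{O(k)}$, and we do not know the correct order of $\log n_0(k,p)$. The pigeonhole argument in Theorem \ref{thm:lower}(ii) works because $K_{2,3}$ has more edges than vertices. This fails for $K_{2,2}$, so that construction does not exclude $K_4$.

\paragraph{The dependence on $p$.} For $p\ge5$ and large $k$, the ratio $\log n_0(k,p)/(k\log k)$ lies between a positive absolute constant and $O(p^{17})$. It would be interesting to know whether its limit superior as $k\to\infty$ is bounded independently of $p$.

\paragraph{Empty pairs in $K_4$-free graphs.} Conlon, Fox, and Sudakov \cite[Conjecture 3.14]{CFS} conjectured that every triangle-free graph has a set of linear size and a set of polynomial size with no edges between them. A more general conjecture \cite[Conjecture 1.3]{CFSSS} asserts that for every $H$ there is $\eps>0$ such that every graph on $N>1$ vertices with no induced $H$ has disjoint sets of sizes at least $\eps N^\eps$ and $\eps N$ with all or none of the edges between them. A variant of our second construction disproves the general conjecture for $H=K_4$.

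\begin{proposition}
For every $0<\eps<1$, there are arbitrarily large $N$ and $K_4$-free graphs on $N$ vertices with maximum degree at most $\eps N$ such that, for some $t=O(\eps^{-3}\log N)$, every set of $t$ vertices is missed by at most $3\eps N$ other vertices.
\end{proposition}
\begin{proof}
Let $d\to\infty$, and put $m=\lfloor\eps d\rfloor$, $t=\lceil2d/\eps\rceil$, and $N=\lfloor e^{\eps m/4}\rfloor$. Give $N$ vertices random transversals and labels as in Section \ref{sec:lower}. Join $u$ and $v$ if $S_u\cap S_v=\emptyset$ and at least one of $\ell_u\in S_v$ and $\ell_v\in S_u$ holds. Within a clique, each label lies in at most one transversal. So a clique has at most as many edges as vertices, and the graph is $K_4$-free.

Given the data at a vertex, each other vertex is adjacent to it independently with probability at most $2/d$. By Lemma \ref{lem:cover}, with high probability the transversals of every $t$-set cover at least $(1-\eps)|\Omega|$ points. Given the data on a $t$-set $B$ with this property, each other vertex $y$ independently has a neighbor in $B$ with probability at least $(1-\eps)(1-m/d)\ge1-2\eps$. To see this, expose $\ell_y$, choose $x\in B$ with $\ell_y\in S_x$ if there is one, and then expose $S_y$. Both conclusions now follow from Hoeffding's inequality and a union bound over the vertices and the at most $N^t=e^{o(N)}$ sets $B$.
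\end{proof}

These graphs contain triangles, so the construction leaves the triangle-free conjecture open.

\end{document}
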